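\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Orlicz-Busemann intersection inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A40; secondary: 52A20, 52A30, 44A12}
\keywords{star body, dual Orlicz-Brunn-Minkowski theory, Orlicz intersection body, affine isoperimetric inequality, floating body, rearrangement, cosine transform}

\begin{abstract}
We study the affine isoperimetric problem for the Orlicz intersection bodies of Gardner, Hug, Weil, and Ye. Among star bodies of given volume, origin-symmetric ellipsoids are shown to be the only maximizers of the volume of the Orlicz intersection body. This is proved for every admissible Orlicz function in dimensions five to eight, under a concavity condition in dimensions three and four, and under a complete monotonicity condition in all higher dimensions. In dimensions $n\ge 9$, the inequality holds for every admissible function up to a factor $n^6$. The method also yields a Blaschke-Santal\'o inequality for floating bodies and a Riesz-type rearrangement inequality for the inner product, in dimensions five to eight and four to eight, respectively.
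\end{abstract}

\maketitle

\section{Introduction}

Many of the deepest results of convex geometry say that an affine invariant is extremal precisely for ellipsoids. In the classical Brunn-Minkowski theory, the best known example is the Blaschke-Santal\'o inequality for the polar body. In Lutwak's dual theory \cite{Lut}, it is Busemann's inequality \cite{Bus}, by which origin-symmetric ellipsoids have the largest intersection body among star bodies of given volume. Background on both can be found in \cite{Gar}.

The $L_p$ theory joins these two inequalities by means of the bodies defined by the integrals $\int_K|x\cdot y|^p\,dx$, $p>-1$; see \cite{GG, Hab}. The sharp upper bound for their volume was found by Lutwak and Zhang \cite{LZ} for $p\ge 1$. For $p<1$ the bodies need not be convex, and the problem is much harder. Adamczak, Paouris, Pivovarov, and Simanjuntak \cite{APPS} solved it for $0\le p<1$, and for $-1<p<0$ when $n/p$ is an integer.

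The Orlicz-Brunn-Minkowski theory began with two affine isoperimetric inequalities, those of Lutwak, Yang, and Zhang \cite{LYZ1, LYZ2}. When Gardner, Hug, Weil, and Ye \cite{GHWY} set up the dual Orlicz theory, they defined the {\em Orlicz intersection body} $I_\varphi K$ of a star body $K$, but deferred its study. Its boundary consists of the points $y$ with
\begin{equation}\label{Idef}
\int_K\varphi\left(\frac{1}{|x\cdot y|}\right)dx=1.
\end{equation}
Here $\varphi$ belongs to a class $\Phi_1$ of increasing functions or a class $\Psi_1$ of decreasing functions, and we call $\varphi$ {\em admissible} if the integral is finite. (Precise definitions are in Section~\ref{prelim}.) The affine isoperimetric problem for these bodies asks whether
\begin{equation}\label{main}
V_n(I_\varphi K)\le V_n(I_\varphi B_K),
\end{equation}
where $B_K$ is the origin-symmetric ball with the same volume as $K$.

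If $\varphi(1/t)$ is increasing and convex, then $I_\varphi K$ is the polar of an Orlicz centroid body, and \eqref{main} follows from \cite{LYZ2, Zhu} and the Blaschke-Santal\'o inequality. Apart from this case, we know of no earlier sharp result for functions other than powers. Our main result, Theorem~\ref{mainthm}, includes the following statement, which requires neither convexity nor homogeneity.

{\em If $5\le n\le 8$, then \eqref{main} holds for every star body $K$ in $\R^n$ and every admissible $\varphi$, with equality if and only if $K$ is an origin-symmetric ellipsoid.}

The same conclusion is proved for $n=3,4$ under a condition satisfied by all concave $\varphi\in\Phi_1$ and all convex $\varphi\in\Psi_1$. For $n\ge 9$, it is proved under a condition satisfied whenever $\varphi(1/t)$ is completely monotone or a Bernstein function. Thus it holds in every dimension $n\ge 3$ for functions such as $\log(1+t)$ and $\log(1+1/t)$. For arbitrary $\varphi$, we show that \eqref{main} is asymptotically correct on the scale of the volume radius.

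{\em If $n\ge 9$, then $V_n(I_\varphi K)^{1/n}\le n^{6/n}\,V_n(I_\varphi B_K)^{1/n}$ for every star body $K$ in $\R^n$ and every admissible $\varphi$.}

We have not been able to decide whether \eqref{main} holds for all admissible $\varphi$ when $n=3,4$ or $n\ge 9$. The dimension does matter, since \eqref{main} can fail when $n=2$; see Remark~\ref{plane}.

Two further consequences of the method are given in Section~\ref{apps}. The first is a sharp bound, for $5\le n\le 8$, on the volume of the polar of a floating body. It has the Blaschke-Santal\'o and Busemann inequalities as its two limiting cases. The second is an analog of Riesz's rearrangement inequality, with $x\cdot y$ in place of $x-y$.

{\em If $4\le n\le 8$, then for nonnegative functions $f$ and $h$ on $\R^n$ and nonincreasing $\psi\ge0$, the integral
$$\int_{\R^n}\int_{\R^n}f(x)h(y)\psi(|x\cdot y|)\,dx\,dy$$
does not decrease when $f$ and $h$ are replaced by their symmetric decreasing rearrangements.}

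The sharp results are obtained without Steiner symmetrization. We compare the average volume that certain slabs cut from $K$ with the corresponding quantity for a ball. In Section~\ref{slabs}, the difference is split into two terms. The first is nonnegative because the normalized cosine transform is a contraction on $L^2$. The second involves only slabs wide enough to contain the ball. Section~\ref{low} shows that it is also nonnegative when $n\le 8$. In Section~\ref{high}, Beckner's inequality \cite{Bec} takes over this step, and the asymptotic bound is derived with the help of an inequality of Cordero-Erausquin, Fradelizi, Paouris, and Pivovarov \cite{CFPP}. The main theorem is proved in Section~\ref{OBI}.

The method has precedents. Yaskin \cite{Yas} applied complex interpolation to the same family of transforms to obtain Busemann-type inequalities up to constants, and he proved sharp ones near the ball. Bianchi and Kelly \cite{BK} gave a Fourier analytic proof of the Blaschke-Santal\'o inequality. Playing the positivity of a Fourier transform against a sign condition on a tail is the idea behind linear programming bounds such as those of Cohn and Elkies \cite{CE}.

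\section{Definitions and preliminaries}\label{prelim}

Our notation is close to that of \cite{GHWY}. The origin is $o$, the unit ball is $B^n$, and $\kappa_n=V_n(B^n)$ is its volume. The uniform probability measure on $S^{n-1}$ is $\sigma$. For $m\ge0$, the symbol $x_+^m$ means $x^m$ if $x>0$ and $0$ otherwise.

By a {\em star body} we always mean a set $K$ that is star-shaped at $o$ and whose radial function $\rho_K$ is positive and continuous; this class is called $\mathcal S^n_{c+}$ in \cite{GHWY}. We put $\|x\|_K=1/\rho_K(x)$. If $V_n(K)=\kappa_n$, the {\em dual cone measure} of $K$ is the probability measure $d\widetilde V_K=\rho_K^n\,d\sigma$.

The class $\Phi_1$ consists of the increasing homeomorphisms of $[0,\infty)$, and $\Psi_1$ of the decreasing homeomorphisms of $(0,\infty)$. A function $\varphi\in\Phi_1\cup\Psi_1$ is {\em admissible} if $\int_0^1\varphi(1/t)\,dt<\infty$. This is automatic for $\varphi\in\Psi_1$, and it is exactly the condition for the integral in \eqref{Idef} to be finite. That integral is then continuous in $y\neq o$, and on each ray it is strictly monotone with range $(0,\infty)$. Hence \eqref{Idef} defines a star body $I_\varphi K$, the same as in \cite[Section~3]{GHWY}. Clearly,
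\begin{equation}\label{cov}
I_\varphi(AK)=A^{-t}I_\varphi K,
\end{equation}
for $A\in SL(n)$.

By Bernstein's theorem, a function on $(0,\infty)$ is {\em completely monotone} if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. Products of such functions are completely monotone. A {\em Bernstein function} is a nonnegative function with a completely monotone derivative. We shall use {\em P\'olya's criterion}: an even, continuous, integrable function that is convex on $[0,\infty)$ has a nonnegative Fourier transform. See \cite{Fel} for these facts.

The next proposition is Beckner's sharp Hausdorff-Young inequality \cite{Bec}, written in bilinear form.

\begin{prp}\label{beckner}
Let $c\ge1$ and $p=1+1/c$. Among nonzero $f,h\in L^p(\R^n)$, the ratio
$$\frac{1}{\|f\|_p\|h\|_p}\left|\int_{\R^n}\int_{\R^n}f(x)h(y)e^{ix\cdot y}\,dx\,dy\right|$$
is largest for $f(x)=e^{-|x|^2/2}$ and $h(y)=e^{-c|y|^2/2}$.
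\end{prp}

If $V_n(K)=\kappa_n$, let $P_K(y)=V_n(\{x\in K:|x\cdot y|\le1\})/\kappa_n$. Then $\int P_K^j$ is the expected volume of the polar of $\mathrm{conv}\{\pm X_1,\dots,\pm X_j\}$, where the $X_i$ are independent and uniform in $K$. The following is therefore a special case of \cite[Theorem~1.1]{CFPP}.

\begin{prp}\label{cfpp}
If $V_n(K)=\kappa_n$ and $j>n$ is an integer, then
$$\int_{\R^n}P_K(y)^j\,dy\le\int_{\R^n}P_{B^n}(y)^j\,dy.$$
\end{prp}

\section{Slabs and the cosine transform}\label{slabs}

Throughout Sections~\ref{slabs}--\ref{high}, $n\ge3$, $m=(n-3)/2$, and $K$ and $L$ are star bodies with $V_n(K)=V_n(L)=\kappa_n$. Let $M=(\max\rho_K)(\max\rho_L)\ge1$, the maxima being taken over $S^{n-1}$.

Let $X$ be uniform in $K$ and let $Y=\rho_L(v)v$, where $v$ is independent of $X$ and has distribution $\widetilde V_L$. Define
$$N(t)=\mathbb P(|X\cdot Y|\le t)=\E P_K(Y/t),$$
for $t>0$. The direction $u=X/|X|$ has distribution $\widetilde V_K$, and $\|X\|_K^n$ is independent of $u$ and uniform in $[0,1]$. Hence
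\begin{equation}\label{NZ}
N(t)=\E\min\{1,(t/Z)^n\},\quad\text{where }Z=\rho_K(u)\rho_L(v)|u\cdot v|\le M.
\end{equation}
When $K=L=B^n$, we write $N_0$ and $Z_0$. The density of $Z_0$ is $b_n(1-t^2)^m$ on $(0,1)$, for a constant $b_n>0$. Our object of study is the continuous function
$$D=N_0-N,$$
which vanishes on $[M,\infty)$.

For $\re\lambda>-1$, consider the normalized cosine transform
$$(C_\lambda f)(v)=\frac1{\E Z_0^\lambda}\int_{S^{n-1}}|u\cdot v|^\lambda f(u)\,d\sigma(u),\qquad
\E Z_0^\lambda=\frac{\Gamma(\frac n2)\Gamma(\frac{\lambda+1}2)}{\sqrt\pi\,\Gamma(\frac{\lambda+n}2)}.$$
By the Funk-Hecke theorem (see, for example, \cite{OPR}), it annihilates odd spherical harmonics and multiplies those of degree $2j$ by
$$\prod_{l=0}^{j-1}\frac{\lambda-2l}{\lambda+n+2l}.$$
Each factor has modulus at most one when $\re\lambda\ge-n/2$. These multipliers therefore define contractions $C_\lambda$ of $L^2(\sigma)$, strongly continuous in this half-plane and holomorphic in its interior. Let
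$$F(\lambda)=\int_{S^{n-1}}\rho_L^{n+\lambda}\,C_\lambda\big(\rho_K^{n+\lambda}\big)\,d\sigma .$$
Then $F(\lambda)=\E Z^\lambda/\E Z_0^\lambda$ for $\re\lambda>-1$, so $F(0)=1$. By the Cauchy-Schwarz inequality and the volume normalization,
\begin{equation}\label{Fbound}
|F(\lambda)|\le M^{\re\lambda+n/2},
\end{equation}
for $\re\lambda\ge-n/2$. The function
$$G(\lambda)=\frac{F(\lambda)-1}{\lambda(\lambda+n)}$$
is thus continuous in the half-plane, holomorphic in its interior, and $O(|\lambda|^{-2})$ in vertical strips. On the boundary line, \eqref{Fbound} gives
\begin{equation}\label{ReG}
\re G(-n/2+i\tau)=\frac{1-\re F(-n/2+i\tau)}{n^2/4+\tau^2}\ge0 .
\end{equation}

For $r>0$, define
\begin{equation}\label{gdef}
g(r)=\frac1{2\pi}\int_\R G(c+i\tau)\,r^{-c-i\tau}\,d\tau .
\end{equation}
By Cauchy's theorem, this does not depend on $c\ge-n/2$. The function $g$ is real and continuous. Taking $c=-n/2$ shows that $g(r)=O(r^{n/2})$. Letting $c\to\infty$ and using \eqref{Fbound} shows that $g(r)=0$ for $r>M$. Fourier inversion now gives
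\begin{equation}\label{mellin}
G(\lambda)=\int_0^\infty g(r)r^{\lambda}\,\frac{dr}r,
\end{equation}
for $\re\lambda>-n/2$.

\begin{lem}\label{rep}
{\rm(i)} For $t>0$,
\begin{equation}\label{Drep}
D(t)=nb_nt\int_0^\infty g(r)\,r^{2-n}(r^2-t^2)_+^m\,\frac{dr}r .
\end{equation}

\noindent{\rm(ii)} If $\omega\in C^2[0,M]$ and $W(r)=\E\,\omega(rZ_0)$, then
$$\E\,\omega(Z)-\E\,\omega(Z_0)=\int_0^Mg(r)\left(r^2W''(r)+(n+1)rW'(r)\right)\frac{dr}r .$$
\end{lem}

\begin{proof}
(i) For $\lambda>0$, \eqref{NZ} gives
$$\int_0^\infty(1-N(t))t^{\lambda-1}\,dt=\frac{n\,\E Z^\lambda}{\lambda(\lambda+n)}.$$
Hence $\int_0^\infty D(t)t^{\lambda-1}\,dt=nG(\lambda)\E Z_0^\lambda$. The right side of \eqref{Drep} is the multiplicative convolution of $g$ with $nb_nt(1-t^2)_+^m$, so by \eqref{mellin} it has the same Mellin transform. Both sides are bounded, continuous, and zero for $t>M$, so they agree.

(ii) For $\omega(t)=t^j$, $j=0,1,\dots$, both sides equal $j(j+n)G(j)\E Z_0^j$. The general case follows on approximating $\omega$ by polynomials in $C^2[0,M]$.
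\end{proof}

\begin{lem}\label{ell}
We have $F(2)\ge1$, and equality implies that $K$ is an origin-symmetric ellipsoid.
\end{lem}

\begin{proof}
In polar coordinates, $F(2)$ is the ratio of $\int_K\int_L(x\cdot y)^2\,dy\,dx$ to its value for $K=L=B^n$. It is unchanged when $(K,L)$ is replaced by $(AK,A^{-t}L)$, $A\in SL(n)$. We may therefore assume that $\int_Kx\otimes x\,dx$ is a multiple of the identity. The double integral is then $\frac1n\int_K|x|^2\,dx\int_L|y|^2\,dy$. Among star bodies of volume $\kappa_n$, each factor is minimized only by $B^n$.
\end{proof}

The next lemma allows us to discard the values of $g$ on $(0,1)$.

\begin{lem}\label{reflect}
Let $A$ be a positive, even, bounded, and continuous function on $\R$, and let
$$\gamma_A(\xi)=\frac1{2\pi}\int_\R A(\tau)G(-n/2+i\tau)e^{-i\tau\xi}\,d\tau.$$
Let $q:\R\to[0,\infty)$ be convex, nondecreasing, and integrable on $(-\infty,0)$, and suppose that $\gamma_Aq$ is integrable. Then
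$$\int_\R\gamma_A(\xi)q(\xi)\,d\xi\ge\int_0^\infty\gamma_A(\xi)\big(q(\xi)-q(-\xi)\big)\,d\xi .$$
If $q(0)>0$ and equality holds, then $K$ is an origin-symmetric ellipsoid.
\end{lem}

\begin{proof}
Let $k(\xi)=q(-|\xi|)$. By P\'olya's criterion, $\widehat k\ge0$. The function $\gamma_A$ is real and bounded, and the difference of the two sides is
$$\int_\R\gamma_Ak\,d\xi=\frac1{2\pi}\int_\R A(\tau)\,\widehat k(\tau)\,\re G(-n/2+i\tau)\,d\tau .$$
This is nonnegative by \eqref{ReG}.

Suppose that it is zero and that $q(0)>0$. Then $\widehat k>0$ near $0$, so $\re F=1$ on a segment of the line $\re\lambda=-n/2$. By \eqref{Fbound}, $F=1$ there. The Schwarz reflection principle gives $F\equiv1$, and Lemma~\ref{ell} applies.
\end{proof}

For $A\equiv1$ we write $\gamma=\gamma_A$. By \eqref{gdef}, $\gamma(\xi)=e^{-n\xi/2}g(e^\xi)$, so \eqref{Drep} becomes
\begin{equation}\label{Dq}
D(t)=nb_nt\int_\R\gamma(\xi)q_t(\xi)\,d\xi,\qquad q_t(\xi)=e^{\xi/2}\big(e^\xi-t^2e^{-\xi}\big)_+^m .
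\end{equation}

\section{Slab inequalities in dimensions at most eight}\label{low}

We first determine the sign of the term left over by Lemma~\ref{reflect}.

\begin{lem}\label{tail}
If $3\le n\le8$ and $t>0$, then
\begin{equation}\label{tailineq}
\int_0^\infty\gamma(\xi)\big(q_t(\xi)-q_t(-\xi)\big)\,d\xi\ge0 .
\end{equation}
\end{lem}

\begin{proof}
If $t\ge1$, then $q_t$ vanishes on $(-\infty,0)$ and $D(t)=1-N(t)\ge0$, so \eqref{tailineq} follows from \eqref{Dq}.

Let $\theta=t^2<1$. The substitution $x=e^{2\xi}$ turns the left side of \eqref{tailineq} into $\int_1^\infty Qw\,dx$, where $w(x)=g(\sqrt x)x^{-n/2}/2$ and
$$Q(x)=(x-\theta)^m-x^{-1/2}(1-\theta x)_+^m .$$
Note that $Q(1)=0$ and $Q$ is nondecreasing on $[1,\infty)$. For $\alpha>0$, consider the fractional integrals
\begin{align*}
R_+^\alpha f(x)&=\frac1{\Gamma(\alpha)}\int_1^x(x-a)^{\alpha-1}f(a)\,da,\\
R_-^\alpha w(a)&=\frac1{\Gamma(\alpha)}\int_a^\infty(x-a)^{\alpha-1}w(x)\,dx,
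\end{align*}
and let $R_\pm^0$ be the identity. These form mutually adjoint semigroups of positive operators. Since $N_0=1$ on $[1,\infty)$, \eqref{NZ} and \eqref{Drep} give a constant $c>0$ such that
\begin{equation}\label{Tb}
R_-^{m+1}w(a)=c\,\E T_{Z^2}(a),\qquad T_b(a)=\big(a^{-1/2}-b^{-n/2}a^{m+1}\big)_+,
\end{equation}
for $a\ge1$.

Suppose that $n\le5$, so that $m\le1$. Each $T_b$ is nonincreasing, so $R_-^mw=-(R_-^{m+1}w)'\ge0$ on $[1,\infty)$. Hence $R_-^1w\ge0$ there, and $\int Qw\,dx=\int R_-^1w\,dQ\ge0$.

Now suppose that $n\ge6$. For $b>1$, the distributional second derivative of $T_b$ on $(1,\infty)$ is the measure
$$\ell_b(f)=\frac n2b^{-3/2}f(b)+\int_1^b\left(\frac34a^{-5/2}-m(m+1)b^{-n/2}a^{m-1}\right)f(a)\,da.$$
Differentiating \eqref{Tb} twice shows that the measure $c\,\E(1_{Z>1}\ell_{Z^2})$ has the bounded density $R_-^{m-1}w$. In particular, $Z^2$ has a bounded density on $(1,\infty)$. Consequently, if $Q=R_+^{m-1}f$ with $f$ locally integrable on $[1,\infty)$, then
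$$\int_1^\infty Qw\,dx=\int_1^\infty f\,R_-^{m-1}w\,da=c\,\E\big(1_{Z>1}\ell_{Z^2}(f)\big).$$
It therefore suffices to find such an $f$ with $\ell_b(f)\ge0$ for all $b>1$. Since
$$m(m+1)b^{-n/2}\int_0^ba^{m-1}\,da=\frac{n-1}2b^{-3/2},$$
this inequality holds whenever $f$ is nonnegative and nondecreasing.

If $n=7$, then $f=Q'\ge0$. This function is continuous, $Q''=2$ for $x>1/\theta$, and
$$Q''(x)=2-\tfrac34x^{-5/2}-\tfrac12\theta x^{-3/2}-\tfrac34\theta^2x^{-1/2}\ge0$$
for $1\le x<1/\theta$. So $f$ is nondecreasing, as required.

If $n=6$, then $f=R_+^{1/2}Q'\ge0$, where
$$Q'(x)=\tfrac32(x-\theta)^{1/2}+x^{-3/2}\left(\tfrac12+\theta x\right)(1-\theta x)_+^{1/2}.$$
The second term does not exceed the first. Let $S(x)=\frac32(1-\theta/x)^{1/2}$ for $x\ge1$, and set $S=Q'=0$ on $(0,1)$. Then $S$ is nondecreasing and
\begin{equation}\label{sandwich}
S(x)\sqrt x\le Q'(x)\le2S(x)\sqrt x,
\end{equation}
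for all $x>0$. We have
$$\ell_b(f)\ge3b^{-3/2}\left(f(b)-\frac5{4b}\int_1^bf(a)\,da\right)
=\frac{3}{2\sqrt\pi\,b}\int_0^1\frac{5s-3}{\sqrt{1-s}}\,Q'(bs)\,ds.$$
Use the lower bound in \eqref{sandwich} for $s>3/5$ and the upper bound for $s<3/5$. The last integral is then at least $\sqrt b\,S(3b/5)$ times
$$\int_0^1(5s-3)\sqrt{\frac s{1-s}}\,ds-\int_0^{3/5}(3-5s)\sqrt{\frac s{1-s}}\,ds\ge\frac{3\pi}8-\frac9{10}\sqrt{\frac32}>0 .$$

Finally, let $n=8$. By Leibniz's rule, the second derivative of $x^{-1/2}(1-\theta x)_+^{5/2}$ is a sum of nonincreasing functions, so $Q''$ is nondecreasing. A computation shows that $Q'(1)$ and $Q''(1)$ both equal $d=(3+2\theta)(1-\theta)^{3/2}$. Hence $Q=R_+^{3/2}f$, with
$$f=\frac d{\sqrt\pi}f_0+R_+^{1/2}(Q''-d),\qquad f_0(x)=(x-1)^{-1/2}+2(x-1)^{1/2}.$$
The second summand of $f$ is nonnegative and nondecreasing, so only $f_0$ needs attention. Integrating the term $2(x-1)^{1/2}$ by parts, we get
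$$\ell_b(f_0)=\frac{4b^{-3/2}}{\sqrt{b-1}}+\int_1^b\left(\frac34a^{-5/2}+\frac12a^{-3/2}-\frac{a^{3/2}}{b^4}\left(\frac{35}4-\frac{7a}2\right)\right)\frac{da}{\sqrt{a-1}} .$$
The maximum of $a^{3/2}(35/4-7a/2)$ is attained at $a=3/2$ and is less than $8$. Therefore
$$\ell_b(f_0)\ge\frac{4\left(b^{5/2}-4(b-1)\right)}{b^4\sqrt{b-1}}\ge0,$$
because $b^{5/2}\ge b^2\ge4(b-1)$.
\end{proof}

The proof stops at $n=8$ because $Q'(1)>0$. For $m\ge3$, this prevents $Q$ from having the form $R_+^{m-1}f$ with $f$ locally integrable.

\begin{thm}\label{lowthm}
{\rm(i)} If $5\le n\le8$, then $D(s)\ge0$ for all $s>0$.

\noindent{\rm(ii)} If $(n,p)=(3,2)$ or $(n,p)=(4,4)$, then
$$\int_s^\infty D(t)\,t^{-p-1}\,dt\ge0,$$
for all $s>0$.

In either case, equality for some $s\in(0,1)$ implies that $K$ is an origin-symmetric ellipsoid.
\end{thm}

\begin{proof}
(i) We have $q_s(\xi)=e^{\xi/2}(2s\sinh(\xi-\log s))_+^m$. Since $m\ge1$, this is a product of nonnegative, nondecreasing, convex functions, and hence has these properties itself. Also, $q_s(0)>0$ if $s<1$. The assertion follows from \eqref{Dq} and Lemmas~\ref{reflect} and~\ref{tail}.

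(ii) By \eqref{Dq}, the integral equals $nb_n\int\gamma q\,d\xi$, where $q=\int_s^\infty t^{-p}q_t\,dt$. Put $\eta=\xi-\log s$. Up to a positive constant factor, $q$ equals $(\sinh(\eta/2))_+$ if $n=3$, and $e^{-\eta/2}(\sinh\eta)_+^{3/2}$ if $n=4$. Both functions are convex and nondecreasing. For the second, this is because
$$\frac{q'}q=\frac{3\coth\eta-1}2>0\quad\text{and}\quad\frac{q''}q=\frac34(\coth\eta-1)^2+1>0,$$
for $\eta>0$. Apply Lemma~\ref{reflect} to $q$. The resulting lower bound is nonnegative, as is seen by integrating \eqref{tailineq} against $t^{-p}\,dt$ over $(s,\infty)$.
\end{proof}

\section{Slab inequalities in higher dimensions}\label{high}

In place of Lemma~\ref{tail}, we now show that a smoothed version of $g$ is nonnegative on $[1,\infty)$. Let
$$\beta(r)=r^2(1+r^2)^{-n/2-2}\quad\text{and}\quad\widetilde g(s)=\int_0^\infty g(r)\beta(r/s)\,\frac{dr}r .$$
Write $f^\#(\lambda)=\int_0^\infty f(r)r^{-\lambda-1}\,dr$ and $z=\lambda/2$. For $-n-2<\re\lambda<2$,
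\begin{equation}\label{betam}
\beta^\#(\lambda)=\frac{\Gamma(1-z)\Gamma(z+n/2+1)}{2\Gamma(n/2+2)} .
\end{equation}
By \eqref{gdef}, $e^{-n\xi/2}\widetilde g(e^\xi)=\gamma_A(\xi)$, where
\begin{equation}\label{Adef}
A(\tau)=\beta^\#(-n/2+i\tau)=\frac{|\Gamma(1+n/4+i\tau/2)|^2}{2\Gamma(n/2+2)}>0 .
\end{equation}

\begin{lem}\label{gtilde}
If $s\ge1$, then $\widetilde g(s)\ge0$.
\end{lem}

\begin{proof}
Let $c=s^2$, $f(x)=e^{-\|x\|_K^2/2}$, and $h(y)=e^{-c\|y\|_L^2/2}$. In polar coordinates, $\int\!\!\int f(x)h(y)\cos(x\cdot y)\,dx\,dy=\E\,\omega(Z)$, where $\omega$ is the smooth function
$$\omega(t)=(n\kappa_n)^2\int_0^\infty\int_0^\infty e^{-(a^2+cb^2)/2}\cos(abt)(ab)^{n-1}\,da\,db .$$
Since $V_n(K)=V_n(L)=\kappa_n$, the functions $f$ and $h$ have the same $L^p$ norms as the Gaussians in Proposition~\ref{beckner}. Hence $\E\,\omega(Z)\le\E\,\omega(Z_0)$. Moreover,
\begin{align*}
W(r)=\E\,\omega(rZ_0)&=\int_{\R^n}\int_{\R^n} e^{-(|x|^2+c|y|^2)/2}\cos(rx\cdot y)\,dx\,dy\\
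&=(2\pi)^n(c+r^2)^{-n/2},
\end{align*}
so that
$$r^2W''(r)+(n+1)rW'(r)=-(2\pi)^nn(n+2)s^{-n}\beta(r/s).$$
Lemma~\ref{rep}(ii) completes the proof.
\end{proof}

\begin{thm}\label{highthm}
If $n\ge6$ and $a\ge0$, then
\begin{equation}\label{laplace}
\int_0^\infty D(t)\,te^{-at}\,dt\ge0 .
\end{equation}
Equality for some $a$ implies that $K$ is an origin-symmetric ellipsoid.
\end{thm}

\begin{proof}
For $a=0$, the integral is $nG(2)\E Z_0^2$, and Lemma~\ref{ell} applies. Let $a>0$. By \eqref{Drep}, the integral equals
$$\frac n{a^2}\int_0^\infty g(r)H(ar)\,\frac{dr}r,\quad\text{where }H(r)=\E\big((rZ_0)^2e^{-rZ_0}\big).$$

We factor $H$ with respect to multiplicative convolution $*$. Let
\begin{gather*}
h_1(r)=J_{3/2}(r/2)^2,\qquad h_2(r)=r^{-5}(1-r^{-2})_+^{(n-5)/2},\\
h_3(r)=r^{-2}(1-r^{-2})_+^{n/2-2},
\end{gather*}
where $J_{3/2}$ is the Bessel function. These functions are nonnegative, bounded, and integrable with respect to $dr/r$. Write $\doteq$ for equality up to a positive factor independent of $\lambda$. For $-1<\re\lambda<2$, the Weber-Schafheitlin integral \cite[Section~13.41]{Wat} and the beta integral give
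\begin{gather*}
h_1^\#(\lambda)\doteq2^{-\lambda}\frac{\Gamma(z+1/2)\Gamma(3/2-z)}{\Gamma(z+1)\Gamma(z+5/2)},\\
h_2^\#(\lambda)\doteq\frac{\Gamma(z+5/2)}{\Gamma(z+n/2+1)},\qquad h_3^\#(\lambda)\doteq\frac{\Gamma(z+1)}{\Gamma(z+n/2)} .
\end{gather*}
By the duplication formula,
$$H^\#(\lambda)=\Gamma(2-\lambda)\E Z_0^\lambda\doteq2^{-\lambda}\frac{\Gamma(1-z)\Gamma(3/2-z)\Gamma(z+1/2)}{\Gamma(z+n/2)} .$$
In view of \eqref{betam}, $H^\#\doteq\beta^\#h_1^\#h_2^\#h_3^\#$. So $H$ is a positive multiple of $\beta*h$, where $h=h_1*h_2*h_3$ is positive, bounded, and integrable with respect to $dr/r$.

It follows that the integral in \eqref{laplace} is a positive multiple of
$$\int_0^\infty\widetilde g(s)h(as)\,\frac{ds}s=\int_\R\gamma_A(\xi)q(\xi)\,d\xi,\qquad q(\xi)=e^{n\xi/2}h(ae^\xi),$$
with $A$ as in \eqref{Adef}. The function $q$ is a positive mixture of translates of
$$e^{n\xi/2}h_3(e^\xi)=(2\sinh\xi)_+^{n/2-2},$$
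so it is convex and nondecreasing for $n\ge6$. Lemma~\ref{reflect} applies, and the lower bound it provides is nonnegative by Lemma~\ref{gtilde}.
\end{proof}

The pointwise comparison of Theorem~\ref{lowthm}(i) survives in high dimensions after a small dilation.

\begin{thm}\label{asym}
If $n\ge9$, then $N(t)\le N_0(n^{6/n}t)$ for all $t>0$.
\end{thm}

\begin{proof}
Let $a=n^{6/n}t$. We may assume that $a<1$. For $0\le r\le1$,
$$N_0(r)=c_n\int_0^r(1-s^2)^{(n-1)/2}\,ds,$$
where $1\le c_n\le(n+1)/2$ because $N_0(1)=1$. By concavity, $r\le N_0(r)\le c_nr$.

Suppose first that $a\le n^{-2}$. For any nonnegative measurable $f$,
\begin{equation}\label{polar}
\int_{\R^n}f(y)\,dy=n\kappa_n\int_0^\infty\E f(sY)\,s^{n-1}\,ds .
\end{equation}
Let $\chi(s)=\E\cos(sX\cdot Y)$. Apply \eqref{polar} to the squared modulus of the characteristic function of $X$. Jensen's inequality, Plancherel's theorem, and the bound $\kappa_n\ge(2/\sqrt n)^n$ give
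$$\int_0^\infty\chi(s)^2s^{n-1}\,ds\le\frac{(2\pi)^n}{n\kappa_n^2}\le\frac{(2n)^n}n .$$
Using $|\chi|\le1$ on $(0,2n)$ and the Cauchy-Schwarz inequality on $(2n,\infty)$, we obtain $\int_0^\infty|\chi(s)|s^2\,ds\le8n^3$. Hence $N'(t)=\frac2\pi\int_0^\infty\chi(s)\cos(st)\,ds$, and
$$N(t)\le N'(0)t+n^3t^3 .$$
Letting the parameter in \eqref{laplace} tend to infinity shows that $D'(0)\ge0$, that is, $N'(0)\le c_n$. Since $t\le(1-2/n)a$ and $a\le n^{-2}$, we conclude that
$$N(t)\le c_na(1-1/n)\le c_na(1-na^2)\le N_0(a).$$

Now suppose that $n^{-2}<a<1$. For any integer $j>n$, \eqref{polar} and Jensen's inequality give $\int P_K^j\ge\kappa_nt^{-n}N(t)^j$. By Proposition~\ref{cfpp},
\begin{equation}\label{mom}
t^{-n}N(t)^j\le n\int_0^\infty N_0(r)^jr^{-n-1}\,dr .
\end{equation}
The function $e(r)=rN_0'(r)/N_0(r)$ decreases from $1$ to $0$ on $(0,1)$, since
$$\frac1{e(r)}=\int_0^1\left(\frac{1-r^2s^2}{1-r^2}\right)^{(n-1)/2}ds .$$
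Thus, with $\alpha=n/e(a)>n$, the function $N_0(r)^\alpha r^{-n}$ attains its maximum $S\ge1$ at $r=a$. Choose $j\in[\alpha+1,\alpha+2]$. The right side of \eqref{mom} is at most
$$nS\int_0^1N_0(r)\,\frac{dr}r+1\le(nc_n+1)S\le n^2N_0(a)^{j-2}a^{-n}\le n^6N_0(a)^ja^{-n}.$$
The last expression equals $t^{-n}N_0(a)^j$, so $N(t)\le N_0(a)$.
\end{proof}

\section{The Orlicz-Busemann intersection inequality}\label{OBI}

\begin{thm}\label{mainthm}
Let $K$ be a star body in $\R^n$ and let $\varphi\in\Phi_1\cup\Psi_1$ be admissible. Suppose that one of the following conditions holds.

\noindent{\rm(i)} $5\le n\le8$.

\noindent{\rm(ii)} $(n,p)=(3,2)$ or $(n,p)=(4,4)$, and $\varphi(t^{1/p})$ is concave if $\varphi\in\Phi_1$ and convex if $\varphi\in\Psi_1$.

\noindent{\rm(iii)} $n\ge9$, $\varphi$ is differentiable on $(0,\infty)$, and $t^{-1}\left|\frac d{dt}\varphi(1/t)\right|$ is completely monotone.

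\noindent Then
$$V_n(I_\varphi K)\le V_n(I_\varphi B_K),$$
with equality if and only if $K$ is an origin-symmetric ellipsoid.

If $n\ge9$ and $\varphi$ is any admissible function, then $V_n(I_\varphi K)\le n^6\,V_n(I_\varphi B_K)$.
\end{thm}

\begin{proof}
Let $\varepsilon=1$ if $\varphi\in\Phi_1$ and $\varepsilon=-1$ if $\varphi\in\Psi_1$. Then $\psi(t)=\varepsilon\varphi(1/t)$ is continuous and strictly decreasing. Write $K=\alpha K'$, $I_\varphi K=bL$, and $I_\varphi B_K=b_0B^n$, where $V_n(K')=V_n(L)=\kappa_n$. Let $N$, $D$, and $M$ correspond to the pair $(K',L)$.

Averaging \eqref{Idef} with respect to $\widetilde V_L$, and doing the same for $B_K$, we get
\begin{equation}\label{avg}
\int\psi(\alpha bt)\,dN(t)=\frac\varepsilon{V_n(K)}=\int\psi(\alpha b_0t)\,dN_0(t).
\end{equation}
The function $\Theta(c)=\int\psi(\alpha ct)\,dN_0(t)$ is finite and strictly decreasing for $c>0$. Let $\mu$ be the positive measure $-d\psi(\alpha bt)$ on $(0,\infty)$. By Tonelli's theorem,
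$$\int\psi(\alpha bt)\,dN(t)=\psi(\alpha bM)+\int_0^MN\,d\mu,$$
and likewise for $N_0$. Hence $D$ is $\mu$-integrable, and by \eqref{avg},
\begin{equation}\label{gap}
\Theta(b)-\Theta(b_0)=\int_0^\infty D\,d\mu .
\end{equation}
We claim that the right side of \eqref{gap} is nonnegative, and that it is zero only if $K$ is an origin-symmetric ellipsoid. This gives $b\le b_0$, which is the required inequality, together with the necessity of the equality condition. Sufficiency follows from \eqref{cov}.

In case (i), the claim follows from Theorem~\ref{lowthm}(i), since $\mu((0,1))>0$.

In case (ii), $\psi(\alpha bt)$ is a concave and strictly increasing function of $t^{-p}$. Thus $d\mu(t)=t^{-p-1}k(t)\,dt$, with $k$ positive and nondecreasing. Moreover, $k(0+)=0$, since $\psi$ is integrable near $0$. Therefore
$$\int_0^\infty D\,d\mu=\int_0^\infty\int_s^\infty D(t)t^{-p-1}\,dt\,dk(s),$$
and $dk$ gives positive mass to $(0,1)$. The claim follows from Theorem~\ref{lowthm}(ii).

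In case (iii), Bernstein's theorem gives $d\mu(t)=\left(\int te^{-at}\,d\nu(a)\right)dt$, for a nonzero positive measure $\nu$ on $[0,\infty)$. The claim follows from Theorem~\ref{highthm}.

Finally, let $n\ge9$ and let $\varphi$ be any admissible function. As $\psi$ is decreasing, Theorem~\ref{asym} and \eqref{avg} give $\Theta(b_0)\le\Theta(n^{-6/n}b)$. Hence $b^n\le n^6b_0^n$.
\end{proof}

For $n=4$, the concavity or convexity of $\varphi(t^{1/n})$ required in (ii) is the hypothesis that appears in the dual Orlicz-Minkowski inequality \cite[Theorem~6.1]{GHWY}. Conditions (ii) and (iii) are both met by $\varphi(t)=t^r$ for $-2\le r<1$, $r\neq0$, and by every admissible function of the form
$$\varphi(t)=\int_0^\infty\frac t{t+s}\,d\nu(s)\quad\text{or}\quad\varphi(t)=\int_0^\infty\frac{d\nu(s)}{t+s},$$
where $\nu$ is a positive measure. For these functions, the sharp inequality and its equality condition hold in all dimensions $n\ge3$.

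\section{Floating bodies and rearrangements}\label{apps}

Let $K$ be an origin-symmetric convex body and let $0<\delta<1/2$. The {\em floating body} $K_\delta$ is the intersection of all closed half-spaces containing the proportion $1-\delta$ of the volume of $K$. Meyer and Reisner \cite{MR} proved that the boundary of each of these half-spaces supports $K_\delta$. The boundary of the polar body $K_\delta^\circ$ therefore consists of the points $y$ with
\begin{equation}\label{float}
V_n(\{x\in K:|x\cdot y|\le1\})=(1-2\delta)V_n(K).
\end{equation}

\begin{cor}\label{floatcor}
Let $5\le n\le8$ and $0<\delta<1/2$. If $K$ is an origin-symmetric convex body in $\R^n$, then
$$V_n(K)V_n(K_\delta^\circ)\le V_n(B^n)V_n\big((B^n)_\delta^\circ\big),$$
with equality if and only if $K$ is an ellipsoid.
\end{cor}

\begin{proof}
The left side is $GL(n)$ invariant. Let $V_n(K)=V_n(L)=\kappa_n$, where $K_\delta^\circ=t^{-1}L$, and let $(B^n)^\circ_\delta=t_0^{-1}B^n$, so that $0<t_0<1$. By \eqref{float} and Theorem~\ref{lowthm}(i),
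$$N_0(t_0)=1-2\delta=N(t)\le N_0(t).$$
Thus $t\ge t_0$. If $t=t_0$, then $D(t_0)=0$, so $K$ is an ellipsoid.
\end{proof}

As $\delta\to0$, this becomes the Blaschke-Santal\'o inequality. As $\delta\to1/2$, it becomes, after rescaling, Busemann's intersection inequality.

\begin{rem}\label{plane}
{\em Corollary~\ref{floatcor} is false for $n=2$. Let $K=[-1,1]^2$ and $R=1/(1-2\delta)$. For large $R$, equation \eqref{float} in the sector $y_1\ge y_2>0$ reads
$$\frac1{y_1}-\frac{(1-y_1+y_2)_+^2}{4y_1y_2}=\frac1R .$$
Hence $y_1=R-(1-y_1+y_2)_+^2/4+o(1)$ as $R\to\infty$, with $y_1=R$ when $y_1-y_2\ge1$. The part of $K_\delta^\circ$ in the sector thus has area $R^2/2-1/12+o(1)$, and
$$V_2(K)V_2(K_\delta^\circ)=16R^2-8/3+o(1).$$
For the disk, the radius $\rho$ of $(B^2)_\delta^\circ$ satisfies $\pi\rho=4R\big(1-\rho^{-2}/6+O(\rho^{-4})\big)$. The corresponding product is $16R^2-\pi^2/3+o(1)$, which is smaller.

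Now choose admissible $\varphi_j\in\Phi_1$ decreasing to $(R/4)1_{[1,\infty)}$. Then $I_{\varphi_j}K$ and $I_{\varphi_j}B_K$ decrease to $K_\delta^\circ$ and $(B_K)_\delta^\circ$, respectively. So \eqref{main} also fails in the plane for some admissible $\varphi$.}
\end{rem}

Let $f^*$ denote the symmetric decreasing rearrangement of a nonnegative measurable function $f$ whose level sets $\{f>t\}$, $t>0$, have finite measure.

\begin{cor}\label{rearr}
Let $4\le n\le8$, let $f$ and $h$ be such functions on $\R^n$, and let $\psi:(0,\infty)\to[0,\infty)$ be nonincreasing. Then
$$\int_{\R^n}\int_{\R^n}f(x)h(y)\psi(|x\cdot y|)\,dx\,dy\le\int_{\R^n}\int_{\R^n}f^*(x)h^*(y)\psi(|x\cdot y|)\,dx\,dy .$$
\end{cor}

\begin{proof}
By the layer cake formula and monotone convergence, we may assume that $\psi=1_{(0,s]}$ and that $f$ and $h$ are the indicator functions of bounded Borel sets $K$ and $L$ of positive volume. Replace $K$ by the star-shaped set whose radial function is given by
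$$\rho(u)^n=n\int_0^\infty1_K(ru)r^{n-1}\,dr .$$
This preserves the volume. It does not decrease the left side, because the kernel is nonincreasing along each ray. Do the same for $L$.

After approximating in measure and rescaling, we may assume that $K$ and $L$ are star bodies of volume $\kappa_n$. By \eqref{polar}, the right side minus the left side is then
$$n\kappa_n^2\int_0^1D(s/r)r^{n-1}\,dr=n\kappa_n^2s^n\int_s^\infty D(t)t^{-n-1}\,dt,$$
which is nonnegative by Theorem~\ref{lowthm}.
\end{proof}

\end{document}
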